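\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\OCS}{\texttt{OCS}}
\newcommand{\RORO}{\texttt{RORO}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\CR}{\mathrm{CR}^\star}
\newcommand{\cost}{\operatorname{cost}}

\title{Online Conversion with Switching Costs:\\ \textit{Sharp Ratios under Deadlines and Rate Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online conversion with switching costs, a player buys one unit before a deadline at marginal prices in $[L,U]$, obeys rate limits $d_t$, and pays $\beta$ per unit change of rate. The known competitive ratio $\alpha$ depends on neither the deadline nor the rate limits. We show that the optimal ratio is strictly below $\alpha$ for every choice of both, and that it is governed by the total capacity $D=\sum_t d_t$. We give a deterministic algorithm and a lower bound for randomized algorithms that meet, asymptotically in $D$, at an explicit ratio $\rho_D$. These bounds cover every $\beta>0$, with constants independent of $L$, $U$ and $\beta$. For fixed parameters and a constant rate limit, the optimal ratio is $\alpha-(C+o(1))\ln\ln D/\ln D$, with $C$ explicit. For $\beta=0$ we find the optimal ratio exactly when $D$ and the reciprocal of the rate limit are integers. The last two results also hold for the selling problem.
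\end{abstract}

\section{Introduction}

Online conversion with switching costs (\OCS), introduced by Lechowicz et al.~\cite{ocs}, models a flexible load such as a charging electric vehicle. The load must be served by a deadline $T$, prices arrive online, the rate at step $t$ is at most $d_t$, and changes of rate are penalized. The main theorem of~\cite{ocs} states that, for $0<2\beta<U-L$, a threshold algorithm called \RORO{} has the competitive ratio $\alpha$ defined by
\begin{equation}\label{eq:alpha}
\alpha\ln\frac{U-L-2\beta}{U-U/\alpha-2\beta}=1,
\end{equation}
and that no deterministic algorithm does better. The lower bound uses sequences of unbounded length. The player, however, knows $T$ and the rate limits in advance, and neither appears in~\eqref{eq:alpha}.

Two lines of work bear on this gap. Without switching costs or rate limits, El-Yaniv et al.~\cite{elyaniv} found the optimal ratio of one-way trading for every number of steps. Wang et al.~\cite{wang} added a rate limit $d$ to the selling problem and obtained the ratio of one-way trading with $T-\lceil1/d\rceil+1$ steps. With switching costs, \OCS{} grew out of the pause and resume problem~\cite{opr}. The ratio $\alpha$ was later extended to weighted $\ell_1$ spaces~\cite{cfl}, and related ratios were obtained for general metrics~\cite{soad} and for storage without rate limits~\cite{osdm}. To our knowledge, none of these papers answers the following question.

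\begin{center}
\textit{How does the optimal competitive ratio of \OCS{} depend on the deadline and the rate limits?}
\end{center}

\subsection{Contributions and Techniques}

\paragraph{Competitive results.}
The governing quantity is the \emph{capacity} $D=\sum_t d_t$. For every $D$ we obtain a ratio $\alpha_D<\alpha$, which is exactly optimal when $\beta=0$ and $D$ and $1/d$ are integers (Theorem~\ref{thm:every}). For selling, this replaces the $T-\lceil 1/d\rceil+1$ steps of~\cite{wang} by $Td$ steps.

Our main results concern $\beta>0$, including the range $2\beta\ge U-L$ that~\cite{ocs} excludes. We identify an explicit ratio $\rho_D$ and prove asymptotically matching upper and lower bounds (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The gain over $\alpha$ can be large. With $\beta=U/4$ and $D$ fixed, $\alpha$ grows linearly in $U/L$, whereas $\rho_D\sim\sqrt{(U/L)\ln D/2}$. For fixed parameters, we determine the optimal ratio up to an additive $O((\ln\ln D/\ln D)^2)$ (Theorem~\ref{thm:fixed}). We do not obtain an exact formula at finite $D$ when $\beta>0$.

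\paragraph{Techniques.}
The algorithm starts buying at a very small rate and raises it geometrically, so that one ramp is shared among several steps. A dual variable converts each price into a \emph{virtual price}, and a rule that ignores switching costs is run on the virtual prices. The lower bound ends each run of good prices as soon as the player has ramped up unprofitably.

Several ingredients are known. Buying just enough to protect the ratio is the threat-based idea of~\cite{elyaniv}; see also~\cite{pursuit}. Cutting the rate into layers, each with a bounded state variable, appears in~\cite{chase}. The exponential ramp corresponds to the shifted entropic regularizer of Buchbinder, Chen and Naor~\cite{bcn}. Decreasing prices interrupted by $U$ form the hard instances of~\cite{opr,ocs}. Our proofs use no result of these papers.

\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

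We treat the buying problem \texttt{OCS-min} here and the selling problem \texttt{OCS-max} in Appendix~\ref{app:max}. The player knows $0<L<U$, $\beta\ge0$, and $d_1,\dots,d_T\in[0,1]$ with $D=\sum_td_t\ge1$. Throughout,
\[
\gamma=2\beta,\qquad V=U-L.
\]
At step $t$, a convex function $g_t$ with $g_t(0)=0$ and slopes in $[L,U]$ is revealed, and the player fixes $x_t\in[0,d_t]$. A \emph{plan} satisfies $\sum_tx_t\le1$, and it is \emph{complete} if equality holds. With $x_0=x_{T+1}=0$, its cost is
\begin{equation}\label{eq:cost}
\cost(x)=\sum_{t=1}^Tg_t(x_t)+\beta\sum_{t=1}^{T+1}|x_t-x_{t-1}|+U\Big(1-\sum_{t=1}^Tx_t\Big).
\end{equation}
The switching term equals $\gamma$ times the total upward movement, and also $\gamma$ times the total downward movement. $\OPT\ge L$ denotes the least cost of a complete plan.

\paragraph{The compulsory trade.}
Both bounds in~\cite{ocs} price the final compulsory trade at $U$ per unit and charge no switching cost for it. The last term of~\eqref{eq:cost} adopts that accounting. One may instead insist on complete plans, which we call \emph{strict accounting}. Our lower bounds then remain valid. If $d_t\equiv d$, our upper bounds on the ratio increase by at most $2\beta d/L$ (Lemma~\ref{lem:complete}). In particular, Theorems~\ref{thm:upper}--\ref{thm:fixed} hold as stated under strict accounting when $d_t\equiv d$ and $\beta d/L\le1/\ln^2D$.

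\paragraph{Competitive analysis.}
For given $L,U,\beta$ and $(d_t)$, let $\CR$ be the infimum of the $\rho\ge1$ for which some online algorithm always has $\cost\le\rho\,\OPT$. Randomization against an oblivious adversary does not change $\CR$. Indeed, \eqref{eq:cost} is convex, so playing the expected plan is deterministic and costs no more.

An algorithm has \emph{guarantee $(A,P)$} if it always satisfies
\begin{equation}\label{eq:guarantee}
\cost\le U-A(P-\OPT).
\end{equation}
Being $\rho$-competitive is the case $(A,P)=(\rho,U/\rho)$. Another choice of $(A,P)$ will give \texttt{OCS-max}.

\subsection{Background: Thresholds and Rate Limits}

Having bought $w$ so far, \RORO{} chooses a feasible $x$ that minimizes $g_t(x)+\beta|x-x_{t-1}|-\int_w^{w+x}\phi$, where $\phi(w)=U-\beta-(U-U/\alpha-2\beta)e^{w/\alpha}$. A lemma of~\cite{ocs} asserts that rate limits do not affect its ratio. For the buying problem this fails, as the following example shows.

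Take $d_t\equiv1/2$ and linear costs. The prices are $L$, then $U$, then a long run at $p=\phi(1/2)-\beta$, and finally $U$ again. \RORO{} buys $1/2$ in the first step and nothing more until the compulsory trade, so it pays at least $(L+U)/2$. As the run grows, $\OPT\le(L+2\beta+p)/2+o(1)$. For $L=1$, $U=100$ and small $\beta$, we have $\alpha\approx7.4$ and $p\approx7.5$, and the ratio exceeds $11$. For this reason our algorithm tracks the best prices seen so far, rather than the amount bought.

\section{Competitive Algorithms}

\subsection{The slot framework}

Algorithm~\ref{alg:slot} cuts the rate into layers of height $1/N$. A \emph{cell} $(t,j)$ is layer $j\le\lfloor Nd_t\rfloor$ at time $t$, so there are at most $ND$ cells. The algorithm keeps $N$ \emph{slots} holding the lowest virtual prices seen. Its parameters are $A>0$, $P\in[L,U)$, and a continuous nondecreasing \emph{price curve} $E$ on $[L,P]$ with $E(P)<U$. The value $E(p)$ estimates the player's full cost per unit at virtual price $p$. When $p$ challenges a slot holding $q$, the \emph{demand} is
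\[
\psi_q(p)=\frac{A(q-p)}{U-E(p)}\quad\text{for }L\le p<q,\qquad \psi_q(p)=0\quad\text{for }p\ge q.
\]

\begin{algorithm}[h]
\caption{The slot framework}\label{alg:slot}
\begin{algorithmic}[1]
\State fill $N$ slots with $P$; set $s_{t,j}=z_{t,j}=0$ whenever $(t,j)$ is not a cell, including at $t=0$
\For{$t=1,\dots,T$}
\For{$j=1,\dots,\lfloor Nd_t\rfloor$}
\State let $c_{t,j}=N\big(g_t(j/N)-g_t((j-1)/N)\big)$, and let $q$ be the largest slot value
\State choose a state $s_{t,j}\in[0,\gamma]$ and a fraction $z_{t,j}\in[0,1]$ by a ramping rule
\State let $p_{t,j}=c_{t,j}+s_{t,j}-s_{t-1,j}$, and replace $q$ by $\min\{q,p_{t,j}\}$
\EndFor
\State let $\hat x_t=\frac1N\sum_jz_{t,j}$, and play $x_t=\min\{\hat x_t,\,1-\sum_{i<t}x_i\}$
\EndFor
\end{algorithmic}
\end{algorithm}

The simplest ramping rule is the \emph{direct rule}: $E(p)=p+\gamma$, $s_{t,j}=0$ and $z_{t,j}=\psi_q(c_{t,j})$. It already improves on $\alpha$.

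\begin{thm}\label{thm:every}
Let $0\le\gamma<V$. Let $\alpha_D$ be the infimum of the $\rho$ for which $(A,P)=(\rho,U/\rho)$ satisfies
\begin{equation}\label{eq:alphaD}
L\le P<U-\gamma,\qquad AD\left[1-\Big(\frac{U-P-\gamma}{V-\gamma}\Big)^{1/D}\right]\le1.
\end{equation}
For all rate limits of capacity $D$, we have $\CR\le\alpha_D<\alpha$. If $\beta=0$, $d_t\equiv d$, and $D$ and $1/d$ are integers, then $\CR=\alpha_D$.
\end{thm}

The idea is that each slot plays its own game of one-way trading and is challenged at most $D$ times on average. The proof is in Appendix~\ref{app:every}. For $L=1$, $U=100$ and $\beta=0$, it gives $\alpha_2=5.5$, against $\alpha\approx7.4$.

\subsection{Solving \texttt{OCS-min} by soft ramping}

Now let $\beta>0$. The direct rule budgets a full $\gamma$ for every unit bought, and this is wasteful. Consider a run of $k$ steps at price $c$, on which the offline price per unit is $p=c+\gamma/k$. A player can start at about $1/D$ of the full rate on every run, because the total so bought is bounded. Multiplying the rate by $D^{1/k}$ at each step reaches the full rate in time, at a price of about $c+\gamma(1-D^{-1/k})$ per unit. This suggests the following curve.

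\begin{dfn}[Effective price and the ratio $\rho_D$]
For $\kappa\ge1$ and $p\ge L$, let
\begin{equation}\label{eq:E}
E_\kappa(p)=\max_{L\le c\le p}\Big\{c+\gamma\big(1-e^{-\kappa(p-c)/\gamma}\big)\Big\}
=L+\int_0^{p-L}\max\{1,\kappa e^{-\kappa u/\gamma}\}\,du.
\end{equation}
The maximum is attained at $p-c=\min\{p-L,\gamma\ln\kappa/\kappa\}$. Let $\rho_D$ be the unique solution of
\begin{equation}\label{eq:rho}
\rho_D\int_L^{U/\rho_D}\frac{dp}{U-E_{\ln D}(p)}=1
\end{equation}
with $E_{\ln D}(U/\rho_D)<U$. Existence and uniqueness are shown in Appendix~\ref{app:stable}.
\end{dfn}

Replacing $E_{\ln D}(p)$ by $p+\gamma$ in~\eqref{eq:rho} gives~\eqref{eq:alpha}.

\begin{dfn}[Soft rule]
Let $\eta=1/(e^\kappa-1)$ and $f(s)=\eta(e^{\kappa s/\gamma}-1)$, so that $f(0)=0$ and $f(\gamma)=1$. At a cell with price $c$ and previous state $s=s_{t-1,j}$, let $s_{t,j}$ be the least $s'\in[\max\{0,s+L-c\},\gamma]$ such that
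\[
f(s')\ge\psi_q(c+s'-s),
\]
and set $z_{t,j}=f(s_{t,j})$.
\end{dfn}

In the next two theorems, $C_0$ and $D_0$ are absolute constants.

\begin{thm}\label{thm:upper}
For all $0<L<U$, all $\beta>0$, and all rate limits of capacity $D\ge D_0$, Algorithm~\ref{alg:slot} with the soft rule and suitable parameters has competitive ratio at most
\[
\Big(1+C_0\frac{\ln\ln D}{\ln D}\Big)\rho_D.
\]
\end{thm}

\begin{proof}[Proof sketch]
The states telescope along each layer, so the final slots bound $\OPT$ from below. A potential function shows that a unit bought at virtual price $p$ costs about $E_\kappa(p)$, plus a loss proportional to $\eta$ per unit of capacity. Taking $\kappa$ slightly above $\ln D$ makes this loss negligible. The full proof is in Appendix~\ref{app:upper}.
\end{proof}

\begin{thm}\label{thm:lower}
For all $0<L<U$, all $\beta>0$, and $d_t\equiv d$ with $D=Td\ge D_0$,
\[
\CR\ge\Big(1-C_0\frac{\ln(\ln D+\beta d/L)}{\ln D}\Big)\rho_D.
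\]
This holds even for linear costs and randomized algorithms.
\end{thm}

\begin{proof}[Proof sketch]
The adversary offers runs at the maximizing price $c$ in~\eqref{eq:E}. It cuts a run short once the player has overpaid, relative to $E_\kappa(p)$, by a small margin. A competitive player can afford only boundedly many such cuts. On an uncut run it buys almost nothing, while the offline solution obtains a price near $p$. Lowering $p$ in phases leads to~\eqref{eq:rho}. The full proof is in Appendix~\ref{app:lower}.
\end{proof}

Together, these give $\CR=(1+o(1))\rho_D$ as $D\to\infty$, uniformly over all parameters with $\beta d/L\le D^{o(1)}$. For fixed parameters, the error is smaller still. The following theorem is proved in Appendix~\ref{app:fixed}.

\begin{thm}\label{thm:fixed}
Fix $L,U,\beta$ with $0<2\beta<U-L$, and let $d_t\equiv d$. As $D\to\infty$, uniformly in $d\in(0,1]$,
\[
\CR=\rho_D+O\Big(\Big(\frac{\ln\ln D}{\ln D}\Big)^2\Big)
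=\alpha-\frac{2\beta\alpha^2(U-\alpha L)}{(U-L-2\beta)(U+2\alpha\beta)}\cdot\frac{\ln\ln D}{\ln D}+O\Big(\frac1{\ln D}\Big).
\]
\end{thm}

So $\alpha$ is the limit of the optimal ratio at infinite capacity, and this limit is approached very slowly.

\section{Conclusion}

Capacity determines how far the ratio of \OCS{} falls below $\alpha$, and soft ramping attains the optimal gain asymptotically. Three questions remain open. The first is the exact ratio at finite $D$ when $\beta>0$. The second is the sharp ratio under strict accounting when $\beta d/L$ is not small. The third concerns irregular rate limits, which our upper bounds cover but our lower bounds do not.

\appendix
\section{Proofs}

\subsection{Basic lemmas}

\begin{lem}\label{lem:complete}
If $d_t\equiv d$, any plan can be completed online at an extra cost of at most $\gamma d$.
\end{lem}
\begin{proof}
Play $\tilde x_t=\max\{x_t,\ 1-\sum_{i<t}\tilde x_i-(T-t)d\}$. This is a complete plan with $\tilde x\ge x$, so the last term of~\eqref{eq:cost} covers the extra purchases. After the first step where $\tilde x_t>x_t$, the rate is $d$. Hence the upward movement from that step on is at most $d$.
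\end{proof}

Let $\bar Q$ be the average of the final slot values. Each cell lowers one slot by $(q-p)^+$, so
\begin{equation}\label{eq:slots}
\sum_{\text{cells}}(q-p)^+=N(P-\bar Q).
\end{equation}

\begin{lem}\label{lem:opt}
For any ramping rule, $\bar Q\le\OPT+(U+\gamma)T/N$.
\end{lem}
\begin{proof}
The final slots are the $N$ smallest among the virtual prices and $N$ copies of $P$. Let $y$ be an optimal plan, put $m_t=\lfloor Ny_t\rfloor$, and select the cells with $j\le m_t$. Their prices $c_{t,j}$ sum to at most $N\sum_tg_t(y_t)$.

In each layer, the selected cells form maximal time intervals. The total number of these intervals is
\[
\sum_t(m_t-m_{t-1})^+\le N\sum_t(y_t-y_{t-1})^++T.
\]
The states telescope on each interval, so there the virtual prices exceed the prices by at most $\gamma$ in total. The selected virtual prices therefore sum to at most $N\,\OPT+\gamma T$. Between $N-T$ and $N$ cells are selected. Padding with copies of $P\le U$ proves the claim.
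\end{proof}

Write $\mathcal C(x)$ for the first two terms of~\eqref{eq:cost}, and $\hat x^{\le t}$ for $\hat x$ with all entries after $t$ set to zero.

\begin{lem}\label{lem:layers}
For every $t$,
\[
\mathcal C(\hat x^{\le t})\le\frac1N\sum_{\text{cells }(i,j):\ i\le t}\big[c_{i,j}z_{i,j}+\gamma(z_{i,j}-z_{i-1,j})^+\big].
\]
\end{lem}
\begin{proof}
By convexity, $g_i$ lies below its piecewise linear interpolant on the grid of spacing $1/N$. The slopes $c_{i,j}$ are nondecreasing in $j$, so the interpolant at $\hat x_i$ is at most $\frac1N\sum_jc_{i,j}z_{i,j}$. The upward movement of a sum is at most the sum of the upward movements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}}\label{app:every}

Let $(A,P)$ satisfy~\eqref{eq:alphaD}, and put $R=(U-P-\gamma)/(V-\gamma)\in(0,1]$. The function $m\mapsto m(1-R^{1/m})$ is nondecreasing for $m>0$.

\emph{Upper bound.} Use the direct rule. At a cell with $c<q$, let $u=\ln\frac{U-c-\gamma}{U-q-\gamma}$, and let $u=0$ at other cells. Then $z=A(1-e^{-u})\le A(1-R)\le1$, so the rule is valid.

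Each slot starts at $P$ and stays at least $L$, so $\sum u\le N\ln(1/R)$. There are at most $ND$ cells, and Jensen's inequality gives
\[
\sum_t\hat x_t\le AD(1-R^{1/D})\le1.
\]
Thus $x=\hat x$. By Lemma~\ref{lem:layers} and~\eqref{eq:slots},
\[
\cost(x)\le U-\frac1N\sum_{\text{cells}}(U-c-\gamma)z=U-A(P-\bar Q).
\]
Lemma~\ref{lem:opt} now gives~\eqref{eq:guarantee} up to an additive term that vanishes as $N\to\infty$. Hence $\CR\le\alpha_D$.

At $\rho=\alpha$ we have $AD(1-R^{1/D})<A\ln(1/R)=1$. So~\eqref{eq:alphaD} also holds for slightly smaller $\rho$, and $\alpha_D<\alpha$.

\emph{Lower bound.} Let $\beta=0$, and suppose that an algorithm has guarantee $(A,P)$ with $L<P<U$. Put $c_i=U-VR^{1-i/D}$, so that $c_0=P$ and $c_D=L$. For $i=1,\dots,D$, present a block of $1/d$ steps at price $c_i$.

Let $S_i$ be the player's savings relative to price $U$ after block $i$, with $S_0=0$. The sequence might continue with price $U$, in which case $\OPT=c_i$. Therefore $S_i\ge A(P-c_i)$. The weights $1/(U-c_i)$ are decreasing, so summation by parts gives
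\[
1\ge\sum_{i=1}^D\frac{S_i-S_{i-1}}{U-c_i}\ge A\sum_{i=1}^D\frac{c_{i-1}-c_i}{U-c_i}=AD(1-R^{1/D}).
\]
This is~\eqref{eq:alphaD}. Hence no $\rho\in(1,\alpha_D)$ is achievable. \qed

\subsection{Stability of the ratio}\label{app:stable}

In this subsection, $E$ is concave, nondecreasing and Lipschitz on $[L,\infty)$, with $E(L)=L$ and $E(p)\ge p$. The curves $E_\kappa$ have these properties. Put
\[
J(p)=\frac{E(p)-L}{U-E(p)},\qquad \Phi(P)=\frac{LP}{U}+\int_0^PJ(p)\,dp,
\]
with $J=0$ below $L$ and $J=\infty$ where $E\ge U$. The function $\Phi$ is convex and strictly increasing, with $\Phi(0)=0$ and $\Phi(L)<L$. It diverges at the point where $E$ reaches $U$. So there is a unique $P_E\in(L,U)$ with $\Phi(P_E)=L$, and we write $\rho[E]=U/P_E$.

Since $1/(U-E)=(1+J)/V$, the equation $\Phi(U/\rho)=L$ is equivalent to $\rho\int_L^{U/\rho}dp/(U-E)=1$. Thus $\rho_D=\rho[E_{\ln D}]$ is well defined.

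\begin{lem}\label{lem:stable}
Let $E,\tilde E$ be two such curves with $\tilde E-L\le(1+\delta)(E-L)$, where $0<\delta<1/4$. Then $\rho[\tilde E]\le\rho[E]/(1-4\delta)$.
\end{lem}
\begin{proof}
Let $P=(1-4\delta)P_E$. It suffices to show that $\tilde\Phi(P)\le L$.

Convexity gives $L-\Phi(P)\ge4\delta L$. Monotonicity of $J$ gives $L-\Phi(P)\ge4\delta P_EJ(P)\ge4\delta LJ(P)$. The latter implies $\delta J(P)\le1/4$, and averaging the two bounds gives
\[
L-\Phi(P)\ge2\delta L(1+J(P)).
\]
On $[L,P]$ we have
\[
\tilde J\le\frac{(1+\delta)J}{1-\delta J}=J+\frac{\delta J(1+J)}{1-\delta J}\le J+2\delta J\,(1+J(P)).
\]
Since $\int_0^PJ\le L$, it follows that $\tilde\Phi(P)\le\Phi(P)+2\delta L(1+J(P))\le L$.
\end{proof}

We will combine this with the following consequence of $1-e^{-\lambda u}\le\lambda(1-e^{-u})$ for $\lambda\ge1$:
\begin{equation}\label{eq:scale}
E_{\kappa'}-L\le(\kappa'/\kappa)(E_\kappa-L)\qquad\text{for }\kappa'\ge\kappa.
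\end{equation}

\subsection{Competitive results for the soft rule}\label{app:upper}

\begin{prop}\label{prop:upper}
Let $\kappa\ge1$ and $0<\tau\le1$. Suppose that the price curve satisfies $A\int_L^Pdu/(U-E(u))=1$, and that for all $L\le c\le p\le P$,
\begin{equation}\label{eq:adm}
E(p)\ge c+\Big(1+\frac\tau\kappa\Big)\gamma\big(1-e^{-\kappa(p-c)/\gamma}\big),\qquad
E(p)\ge p+\frac\gamma\kappa\ln\frac1\tau.
\end{equation}
Then the soft rule is well defined, and with $G=E(P)-L$,
\[
\cost(x)\le U-A(P-\OPT)+\eta DG+A(U+\gamma)T/N.
\]
\end{prop}

\begin{proof}
Because $E$ is nondecreasing, $\psi_q(p)\le A\int_p^qdu/(U-E(u))\le1=f(\gamma)$ for $p<q$. So the least $s'$ exists, by continuity.

The virtual price satisfies $p\ge L$, and the chosen fraction is at least $\psi_q(p)$. It equals $\psi_q(p)$ unless $p=L$. Indeed, by minimality a strict inequality can occur only at the left endpoint of the range of $s'$, and there either $f(s')=0$ or $p=L$. In particular, a positive fraction implies $p\le P$. Below, $E(p)$ multiplied by a zero fraction is read as zero.

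\emph{Step 1: amortized cost of a cell.} Let $\Psi(s)=\tau\int_0^sf$. Suppose the state moves from $s$ to $s'$. Put $a=s'-s$, $z=f(s)$ and $z'=f(s')$, so that $p=c+a$. We claim that
\begin{equation}\label{eq:amort}
cz'+\gamma(z'-z)^++\Psi(s')-\Psi(s)\le E(p)z'+\eta G.
\end{equation}
If $a>0$, then $z'-z=(z'+\eta)(1-e^{-\kappa a/\gamma})$ and $\Psi(s')-\Psi(s)\le(\tau\gamma/\kappa)(z'-z)$. By the first inequality in~\eqref{eq:adm}, the left side of~\eqref{eq:amort} is at most
\[
cz'+(z'+\eta)(E(p)-c)\le E(p)z'+\eta G.
\]
If $a\le0$, use $f(s'+u)\ge z'e^{\kappa u/\gamma}$ for $u\ge0$. The left side is then at most
\[
z'\Big(p+\int_0^{-a}\big(1-\tau e^{\kappa u/\gamma}\big)\,du\Big)\le z'\Big(p+\frac\gamma\kappa\ln\frac1\tau\Big)\le E(p)z'.
\]
This proves~\eqref{eq:amort}.

The potential starts at zero, is nonnegative, and cannot increase at a pair $(t,j)$ that is not a cell. Summing~\eqref{eq:amort} and applying Lemma~\ref{lem:layers}, we obtain for every $t$
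\begin{equation}\label{eq:prefix}
\mathcal C(\hat x^{\le t})\le\frac1N\sum_{\text{cells }(i,j):\ i\le t}E(p_{i,j})z_{i,j}+\eta DG.
\end{equation}

\emph{Step 2: the case $\sum_t\hat x_t\le1$.} Here $x=\hat x$. Every cell satisfies $(U-E(p))z\ge A(q-p)^+$. So~\eqref{eq:prefix} and~\eqref{eq:slots} give $\cost(x)\le U-A(P-\bar Q)+\eta DG$, and Lemma~\ref{lem:opt} finishes this case.

\emph{Step 3: the case $\sum_t\hat x_t>1$.} Let
\[
H(u)=\frac{A\,(E(u)-E(L))}{U-E(u)},
\]
which is nondecreasing. A cell with $p>L$ and $z>0$ has $z=\psi_q(p)$, and so $(E(p)-E(L))z\le\int_p^qH$. All other cells have $(E(p)-E(L))z=0$. The intervals $[p,q]$ belonging to one slot have disjoint interiors. Hence~\eqref{eq:prefix} implies
\[
\mathcal C(\hat x^{\le t})\le E(L)\sum_{i\le t}\hat x_i+\int_L^PH+\eta DG.
\]
The plan $x$ is complete and is a convex combination of two consecutive prefixes of $\hat x$. Since $\mathcal C$ is convex,
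\[
\cost(x)\le E(L)+\int_L^PH+\eta DG=U-A(P-L)+\eta DG,
\]
where the equality uses $A\int_L^Pdu/(U-E)=1$. Finally, $L\le\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\kappa=\ln D+\ln\ln D$, $\tau=1$, and $E=L+(1+1/\kappa)(E_\kappa-L)$. This curve satisfies~\eqref{eq:adm}. Let $\rho=\rho[E]$ and $(A,P)=(\rho,U/\rho)$. By~\eqref{eq:scale} and Lemma~\ref{lem:stable} with $1+\delta=(\kappa+1)/\ln D$,
\[
\rho\le\big(1+O(\ln\ln D/\ln D)\big)\rho_D.
\]
It remains to bound $G$. Concavity of $E$ gives
\[
\frac{(P-L)G}2\le\int_L^P(E-L)\le U\int_L^PJ\le UL.
\]
Also $LG\le UL$. Hence $PG\le3UL$, that is, $G\le3\rho L\le3\rho\,\OPT$.

Since $\eta D\le2/\ln D$, Proposition~\ref{prop:upper} with $N\ge(U+\gamma)T\ln D/L$ gives $\cost(x)\le\rho(1+7/\ln D)\OPT$.
\end{proof}

\subsection{Lower bound}\label{app:lower}

\begin{prop}\label{prop:lower}
Let $\gamma>0$, $d_t\equiv d$ and $D\ge2$. Suppose that a deterministic algorithm has guarantee $(A,P)$ on linear costs, with $A>0$ and $L<P\le U$. Let $\kappa\ge1$ and $\zeta>0$, let $n\ge2$ be an integer, and put
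\[
h=\frac{P-L}n,\qquad M=\kappa e^\kappa,\qquad B=V-A(P-L)+\frac{2A\gamma}T.
\]
If
\begin{equation}\label{eq:room}
D\ge2n(n+2)\Big(2+\frac{\gamma d}h\Big)M\Big(3+\frac B\zeta\Big),
\end{equation}
then, with $J$ defined from $E_\kappa$ as in Appendix~\ref{app:stable},
\[
A\int_L^{P-2h}\min\{J,n\}\le B+n(n+1)\zeta.
\]
\end{prop}

\begin{proof}
At any time, let $w$ be the amount bought. Let $K$ be the purchase cost so far plus $\gamma$ times the downward movement so far. Put $S=Uw-K$ and $Z=K-Lw$. The quantity $Z$ starts at zero and never decreases. The guarantee has two consequences.

\begin{enumerate}
\item[(i)] If the steps so far admit a complete plan of cost at most $p$, then $S\ge A(P-p)$. To see this, continue with price $U$, so that the final cost is at least $U-S$.
\item[(ii)] Up to time $T/2$, we have $Z\le B$. To see this, continue with price $L$. The final cost is at least $L+Z$. Buying evenly over the remaining steps is feasible because $D\ge2$, and gives $\OPT\le L+2\gamma/T$.
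\end{enumerate}

\emph{The adversary.} There are $n$ phases. Phase $i$ has level $p=p_i=P-ih$ and uses the parameters
\[
a=\min\Big\{p-L,\frac{\gamma\ln\kappa}\kappa\Big\},\qquad c=p-a,\qquad r=e^{-\kappa a/\gamma},
\]
\[
k=\Big\lceil\frac\gamma{a+h}\Big\rceil,\qquad m=\Big\lceil\frac1{dk}\Big\rceil,\qquad\sigma=\frac\zeta{mM}.
\]
These satisfy $E_\kappa(p)=c+\gamma(1-r)$. We also have $r^{-k}\le r^{-1}e^\kappa\le M$, and $k\ge\gamma/V$ because $a+h\le V$.

A phase consists of \emph{rounds}. Each round is a run at price $c$, followed by $(n+1)k$ steps at price $U$. Let $X_t$ be the amount bought in the current run through step $t$. The run is \emph{cut} as soon as
\begin{equation}\label{eq:cut}
\gamma x_t\ge\gamma(1-r)X_t+\sigma.
\end{equation}
If $k$ steps pass without~\eqref{eq:cut}, the run ends and is called \emph{full}. The phase ends with the round containing its $m$th full run.

Buying at rate $1/(mk)\le d$ on the full runs is a complete plan of cost $c+\gamma/k\le p+h$. By (i), the value $S_i$ of $S$ after phase $i$ therefore satisfies
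\begin{equation}\label{eq:Si}
S_i\ge A(i-1)h.
\end{equation}

\emph{One round.} Let $\mu=\max\{U-E_\kappa(p),\,V/(n+1)\}\le V$, and put $W=K-(U-\mu)w=\mu w-S$. Suppose that a run buys $X$ in total and ends at rate $y$.

The run increases $W$ by at least $-\gamma(1-r)X$, because $U-\mu\le E_\kappa(p)$. Let $y'$ be the least rate during the following steps at price $U$. Those steps increase $W$ by at least $\mu(n+1)ky'+\gamma(y-y')\ge\gamma y$. Over the round, therefore,
\[
\Delta W\ge\gamma y-\gamma(1-r)X.
\]
For a cut run, this is at least $\sigma$.

For a full run, put $Y_t=\gamma(1-r)X_t+\sigma$, which equals $\sigma$ before the run. Since~\eqref{eq:cut} fails at every step, $Y_t-Y_{t-1}=(1-r)\gamma x_t\le(1-r)Y_t$. Thus $Y_t\le Y_{t-1}/r$, and $\Delta W\ge-\sigma r^{-k}\ge-\zeta/m$.

Consequently, over the first rounds of a phase, $\nu$ of which are cut,
\begin{equation}\label{eq:W}
\Delta Z\ge\Delta W\ge\nu\sigma-\zeta.
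\end{equation}

\emph{All rounds end by time $T/2$.} We argue by induction on the rounds. Suppose that all earlier rounds ended by $T/2$. By (ii) and~\eqref{eq:W}, each phase has so far had at most $mM(1+B/\zeta)$ cut runs. Counting the full runs and the next round as well, each phase has at most $mM(3+B/\zeta)$ rounds. A round takes at most $(n+2)k$ steps, and
\[
dmk\le1+dk\le2+\gamma d/h.
\]
By~\eqref{eq:room}, the next round therefore ends by time $D/(2d)=T/2$.

\emph{Summing over phases.} Let $J_i=V/\mu-1=\min\{J(p_i),n\}$ in phase $i$. Over the whole phase, \eqref{eq:W} gives $\mu\Delta w\ge\Delta S-\zeta$. Hence
\[
\Delta Z=V\Delta w-\Delta S\ge J_i(S_i-S_{i-1})-(n+1)\zeta.
\]
The numbers $J_i$ are nonincreasing. Put $J_{n+1}=0$ and $S_0=0$. Then (ii), summation by parts and~\eqref{eq:Si} give
\[
B+n(n+1)\zeta\ge\sum_{i=1}^n(J_i-J_{i+1})S_i\ge Ah\sum_{i=2}^nJ_i\ge A\int_L^{P-2h}\min\{J,n\}.\qedhere
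\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first show that, for $E=E_\kappa$ and every integer $n\ge6$,
\begin{equation}\label{eq:explicit}
D\ge8n^7(1+\gamma d/L)\,\kappa e^\kappa\quad\Longrightarrow\quad\CR\ge(1-6/n)\,\rho[E].
\end{equation}
Let $\rho\ge1$ be achievable, and put $(A,P)=(\rho,U/\rho)$. If $P\le(1+1/n)L$, then $\rho\ge(1-1/n)\rho[E]$, since $P_E>L$.

Otherwise $h\ge L/n^2$. The hypothesis gives $2\gamma/T=2\gamma d/D\le L/n$, so
\[
B\le(\rho-1)L+\rho L/n\le2\rho L.
\]
With $\zeta=\rho L/n^3$, condition~\eqref{eq:room} holds. Define $\hat\Phi$ like $\Phi$, with $\min\{J,n\}$ in place of $J$. Dividing the conclusion of Proposition~\ref{prop:lower} by $\rho$, and using $L/\rho=LP/U$, yields
\[
\hat\Phi(P-2h)\le(1+3/n)L.
\]

On the other hand, $\hat\Phi((1+1/n)P_E)\ge L$. If $J(P_E)\le n$, this holds because $\hat\Phi(P_E)=L$. If not, the interval $[P_E,(1+1/n)P_E]$ alone contributes $P_E\ge L$. Since $\hat\Phi$ is convex, strictly increasing and zero at $0$, we conclude that
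\[
(1-2/n)P\le P-2h\le(1+3/n)(1+1/n)P_E.
\]
This proves~\eqref{eq:explicit}.

Now let $\Lambda=\ln D+\beta d/L$. If $\ln\Lambda>(\ln D)/100$, the theorem is trivial for $C_0\ge100$. Otherwise take $n=\lceil\ln D\rceil$ and $\kappa=\ln D-10\ln\Lambda$. Then
\[
8n^7(1+\gamma d/L)\kappa e^\kappa\le2^{11}D/\Lambda\le D
\]
for large $D$, so~\eqref{eq:explicit} applies. By~\eqref{eq:scale} and Lemma~\ref{lem:stable}, $\rho[E_\kappa]\ge(1-O(\ln\Lambda/\ln D))\rho_D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Let $\kappa_0=\ln D$ and $\varepsilon=\ln\kappa_0/\kappa_0$. Regard $(A,P)$ as a function of $\rho$, and put
\[
I_E(\rho)=A\int_L^P\frac{dp}{U-E(p)}.
\]
For the curve $p+\gamma$, this function equals $1$ at $\alpha$, and its derivative there is $\frac1\alpha\big(1-\frac U{U-P-\gamma}\big)<0$. Fix a compact neighborhood $\mathcal N$ of $\alpha$ on which this derivative is negative and $L<P<U-\gamma$.

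All curves below lie between $p$ and $p+\gamma$. So on $\mathcal N$ we have $|I_E-I_{\tilde E}|=O(\|E-\tilde E\|_1)$, where the norm is taken over $[L,U]$. As $\kappa\to\infty$, $E_\kappa$ tends to $p+\gamma$ uniformly away from $L$. Hence $I_{E_\kappa}$ and its derivative converge uniformly on $\mathcal N$. It follows that $\rho_D\to\alpha$, and that for large $D$ the derivative of $I_{E_{\kappa_0}}$ is at most a negative constant on $\mathcal N$. In particular, perturbing this function by $O(\xi)$ moves the solution of $I=1$ by $O(\xi)$.

By~\eqref{eq:E}, $\partial_\kappa E_\kappa(p)=ae^{-\kappa a/\gamma}$ with $a=\min\{p-L,\gamma\ln\kappa/\kappa\}$. Its integral over $[L,U]$ is $O(\ln\kappa/\kappa^2)$. Therefore
\begin{equation}\label{eq:L1}
\|E_\kappa-E_{\kappa_0}\|_1=O(\varepsilon^2)\qquad\text{when }|\kappa-\kappa_0|=O(\ln\kappa_0).
\end{equation}

\emph{Upper bound.} Take $\kappa=\kappa_0+2\ln\kappa_0$, $\tau=1/\kappa$, and
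\[
E(p)=\max\{E_\kappa(p)+\gamma/\kappa^2,\ p+\gamma\ln\kappa/\kappa\}.
\]
This curve satisfies~\eqref{eq:adm}. For large $\kappa$, the second term is the larger only when $p-L<\gamma\ln\kappa/\kappa$, and then by at most $\gamma\ln\kappa/\kappa$. So $\|E-E_{\kappa_0}\|_1=O(\varepsilon^2)$, and $I_E(\rho)=1$ for some $\rho=\rho_D+O(\varepsilon^2)$. The additive loss in Proposition~\ref{prop:upper} is $O(\kappa_0^{-2})$ for large $N$. Hence $\CR\le\rho_D+O(\varepsilon^2)$.

\emph{Lower bound.} Let $\rho\in\mathcal N$ be achievable. Apply Proposition~\ref{prop:lower} with $n=\lceil\kappa_0^2\rceil$, $\zeta=n^{-3}$ and $\kappa=\kappa_0-14\ln\kappa_0$. The right side of~\eqref{eq:room} is $O(n^6\kappa e^\kappa)=O(D/\kappa_0)$, so that condition holds for large $D$. Since $J$ is bounded on $[L,P]$ and $T\ge D$, we obtain
\[
A\int_L^PJ\le V-A(P-L)+O(1/n).
\]
Equivalently, $I_{E_\kappa}(\rho)\le1+O(1/n)$. By~\eqref{eq:L1}, $\rho\ge\rho_D-O(\varepsilon^2)$. This also excludes ratios below $\mathcal N$, since they would make the left endpoint of $\mathcal N$ achievable.

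\emph{Expansion.} Let $\pi=\gamma(1-(1+\ln\kappa_0)/\kappa_0)$. By~\eqref{eq:E},
\[
0\le p+\pi-E_{\kappa_0}(p)\le\gamma e^{-\kappa_0(p-L)/\gamma}.
\]
The two curves thus differ by $O(1/\kappa_0)$ in norm. Writing $\alpha(\gamma)$ for the root of~\eqref{eq:alpha} as a function of $\gamma=2\beta$, we get
\[
\rho_D=\alpha(\pi)+O(1/\kappa_0)=\alpha-\gamma\,\alpha'(\gamma)\,\varepsilon+O(1/\kappa_0).
\]
Implicit differentiation of~\eqref{eq:alpha} gives $\alpha'(\gamma)=\alpha^2(U-\alpha L)/\big((V-\gamma)(U+\alpha\gamma)\big)$. \qed

\section{Formulation and Results for \texttt{OCS-max}}\label{app:max}

In \texttt{OCS-max}, the player sells against concave revenue functions $v_t$ with $v_t(0)=0$ and slopes in $[L,U]$. Switching costs are subtracted, and any unsold amount earns $L$ per unit. Being $\rho$-competitive means earning at least $1/\rho$ of the optimal profit. Assume $0\le\gamma<\min\{L,V\}$. The ratio $\omega$ of~\cite{ocs} solves
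\[
\omega=\ln\frac{V-\gamma}{(\omega-1)L-\gamma}.
\]

Put $g_t(x)=(U+L)x-v_t(x)$. This function is convex with slopes in $[L,U]$, and the profit of any plan is $U+L-\cost(x)$. Hence $\rho$-competitiveness is exactly the guarantee
\begin{equation}\label{eq:maxpair}
(A,P)=(1/\rho,\ U+L-\rho L).
\end{equation}

\begin{thm}
Define $\omega_D$ by~\eqref{eq:alphaD}, using the pair~\eqref{eq:maxpair}. For all rate limits of capacity $D$, the optimal ratio of \texttt{OCS-max} is at most $\omega_D$, and $\omega_D<\omega$. The optimal ratio equals $\omega_D$ if $\beta=0$, $d_t\equiv d$, and $D$ and $1/d$ are integers.

For fixed $L,U$ and $\beta>0$, with $d_t\equiv d$ and $D\to\infty$, the optimal ratio is
\[
\omega-\frac{2\beta(U-\omega L)}{(U-L-2\beta)(\omega L-2\beta)}\cdot\frac{\ln\ln D}{\ln D}+O\Big(\frac1{\ln D}\Big).
\]
\end{thm}

\begin{proof}
Propositions~\ref{prop:upper} and~\ref{prop:lower}, and both bounds in Appendix~\ref{app:every}, were proved for a general pair $(A,P)$. Apart from these, Appendices~\ref{app:every} and~\ref{app:fixed} depend on the variant in only three ways.

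First, a small additive loss must give a proportionally small loss in the ratio. This holds because the optimal profit is at least $L-\gamma>0$.

Second, for the curve $p+\gamma$, the function $I$ must equal $1$ at the limiting ratio and have a negative derivative there. Here $I(\rho)=\frac1\rho\ln\frac{V-\gamma}{(\rho-1)L-\gamma}$, which has both properties at $\omega$.

Third, the constant comes from implicit differentiation, which now gives $\omega'(\gamma)=(U-\omega L)/\big((V-\gamma)(\omega L-\gamma)\big)$.
\end{proof}

For example, take $U/L=100$, $\beta=0$, $T=20$ and $d=1/10$. The optimal ratio is $\omega_2=20/11\approx1.82$, whereas the bound of~\cite{wang} is about $3.2$.

\end{document}
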